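\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\AT}{AT}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\out}{out}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{Alon--Tarsi orientations after deleting small trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bradshaw, Chen, Ma, Mohar, and Wu asked whether the Alon--Tarsi number of a graph of maximum degree $\Delta$ can always be brought down to $\frac12\Delta+O(1)$ by deleting a matching.
We prove that if a graph $G$ has maximum average degree $\mad(G)<\frac{2c}{c+1}k$, then $G$ contains a forest $F$, with at most $c$ vertices in each component, such that $\AT(G-F)\le k$.
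It follows that for every graph $G$, the least value of $\AT(G-F)$ over all forests $F$ is exactly $\lfloor \frac12\mad(G)\rfloor+1$.
It also follows that deleting a matching gives the bound $\lfloor\frac34\Delta\rfloor+1$, and that deleting disjoint trees on at most $\Delta+1$ vertices gives the optimal bound $\lfloor\frac12\Delta\rfloor+1$.
As a further consequence, graphs of maximum average degree at most $m$ are $(\lfloor \frac12 m\rfloor+1)$-choosable with bounded clustering. This number of colors is best possible, and it settles a problem left open by Hendrey and Wood.
Our main tool shows that a fractional orientation can be rounded to an Alon--Tarsi orientation outside a spanning tree.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and, unless stated otherwise, simple. For an orientation $D$ of a graph $G$, a set of arcs is \emph{Eulerian} if it enters and leaves each vertex equally often. We call $D$ an \emph{Alon--Tarsi orientation} if the numbers of Eulerian arc sets of even and of odd size are different. Given a function $\ell:V(G)\to\mathbb N$, we say that $G$ is \emph{$\ell$-AT} if it has an Alon--Tarsi orientation in which $\deg^+(v)<\ell(v)$ for each vertex $v$. The \emph{Alon--Tarsi number} $\AT(G)$ is the least constant $k$ for which $G$ is $k$-AT. Alon and Tarsi \cite{AT} proved that an $\ell$-AT graph can be properly colored from any lists of sizes $\ell(v)$, and Schauz \cite{Schauz} extended this to online list coloring.

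The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a subgraph of $G$. Counting edges shows that $\AT(G)>\frac12\mad(G)$, and a suitable acyclic orientation shows that $\AT(G)\le \mad(G)+1$. Orientations with maximum out-degree $\lceil\frac12\mad(G)\rceil$ always exist \cite{Hakimi}, so the factor of $2$ between these bounds comes entirely from the parity condition. Complete graphs show that this factor cannot be avoided. We study how little must be deleted from a graph in order to remove it.

This problem arose in the work of Bradshaw, Chen, Ma, Mohar, and Wu \cite{BCMMW} on orientations that avoid lists of forbidden out-degrees. By a theorem of Lov\'asz \cite{Lovasz}, a graph $G$ of maximum degree $\Delta$ has a matching $M$ with $\chi(G-M)\le\lfloor\frac12\Delta\rfloor+1$, and they asked for an algebraic counterpart.

\begin{question}[{\cite[Question 6.2]{BCMMW}}]\label{q:matching}
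Is there a constant $C$ for which each graph $G$ of maximum degree $\Delta$ contains a matching $M$ with $\AT(G-M)\le\frac12\Delta+C$?
\end{question}

We know of no earlier bound of the form $(1-\varepsilon)\Delta$ for Question \ref{q:matching}. Much more is known for planar graphs. Grytczuk and Zhu \cite{GZ} proved that a planar graph $G$ has a matching $M$ with $\AT(G-M)\le4$, and Kim, Kim, and Zhu \cite{KKZ} proved that it has a forest $F$ with $\AT(G-F)\le3$. Here and below, a forest is a set of edges, and $G-F$ is obtained by deleting these edges. For general graphs, Deng and Zhu recently obtained the following theorem, which they used to confirm a conjecture of Akbari, Dalirrooyfard, Ehsani, Ozeki, and Sherkati \cite{ADEOS} on list-avoiding orientations.

\begin{theorem}[\cite{DZ}]\label{thm:DZ}
For every orientation $D$ of a graph $G$, there is a forest $F$ such that the restriction of $D$ to $G-F$ is an Alon--Tarsi orientation.
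\end{theorem}

Theorem \ref{thm:DZ} gives no bound on the degrees or on the component sizes of $F$. Such bounds matter for improper coloring. A vertex coloring has \emph{defect} $d$ if each color class induces a subgraph of maximum degree at most $d$, and it has \emph{clustering} $c$ if each monochromatic component has at most $c$ vertices. If $\AT(G-F)\le k$ and each component of $F$ has at most $c$ vertices, then $G$ is $k$-choosable with clustering $c$, and hence also with defect $c-1$. Improving a result of Havet and Sereni \cite{HS}, Hendrey and Wood proved the following.

\begin{theorem}[\cite{HW}]\label{thm:HW}
Let $k$ and $c$ be positive integers. If $\mad(G)<\frac{2c}{c+1}k$, then $G$ is $k$-choosable with defect $c-1$.
\end{theorem}

Thus, $\lfloor\frac12m\rfloor+1$ colors give bounded defect for graphs with $\mad(G)\le m$. For clustering, Hendrey and Wood needed more colors. They obtained clustering $2$ with $\lfloor\frac34m\rfloor+1$ colors, clustering $9$ with $\lfloor\frac7{10}m\rfloor+1$ colors, and clustering $O(m)$ with $\lfloor\frac23m\rfloor+1$ colors. The number of colors needed for bounded clustering was left open, even without lists; see \cite{HW} and the survey \cite{Wood}.

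Our main result is the following theorem. It has the same hypothesis as Theorem \ref{thm:HW}. Its conclusion bounds the clustering rather than the defect, and it confines all monochromatic edges to one forest, chosen before the lists are known.

\begin{theorem}\label{thm:main}
Let $k$ and $c$ be positive integers, and let $G$ be a graph. If
\[\mad(G)<\frac{2c}{c+1}\,k,\]
then $G$ contains a forest $F$, with at most $c$ vertices in each component, such that $\AT(G-F)\le k$.
\end{theorem}

The bound on the components is best possible for $k=2$, and for $k\ge3$ it is best possible up to an additive term of $k-2$. By taking $c$ large, we obtain an exact formula that holds for every graph.

\begin{corollary}\label{cor:exact}
For every graph $G$,
\[\min\{\AT(G-F): F\text{ is a forest in }G\}=\left\lfloor\tfrac12\mad(G)\right\rfloor+1.\]
\end{corollary}

In particular, the theorem of Kim, Kim, and Zhu holds for all graphs with $\mad(G)<6$, whether or not they are planar. For graphs of bounded maximum degree, we obtain the following.

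\begin{corollary}\label{cor:degree}
Let $G$ be a graph of maximum degree $\Delta$. For each $c\ge1$, the graph $G$ contains a forest $F$, with at most $c$ vertices in each component, such that
\[\AT(G-F)\le\left\lfloor\left(\frac12+\frac1{2c}\right)\Delta\right\rfloor+1.\]
The right-hand side is $\lfloor\frac34\Delta\rfloor+1$ when $c=2$, and it is $\lfloor\frac12\Delta\rfloor+1$ when $c=\Delta+1$.
\end{corollary}

Corollary \ref{cor:degree} does not settle Question \ref{q:matching}, since for matchings its coefficient is $\frac34$. However, it gives the coefficient $\frac12+\varepsilon$ with trees whose order depends only on $\varepsilon$, and it gives $C=1$ with trees of order at most $\Delta+1$. The clustered coloring problem, on the other hand, receives a complete answer.

\begin{corollary}\label{cor:clustered}
Let $m\ge0$ be a real number, and let $k=\lfloor\frac12m\rfloor+1$. Every graph $G$ with $\mad(G)\le m$ is $k$-choosable with clustering $\lfloor\frac{2k}{2k-m}\rfloor$, which is at most $m+1$ when $m$ is an integer. With fewer than $k$ colors, no bound on the clustering holds for these graphs, even if all lists are equal.
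\end{corollary}

By Schauz's theorem, our upper bounds also hold for online list coloring. As an example, a union of two planar graphs has maximum average degree less than $12$, so by Theorem \ref{thm:main} it is $7$-choosable with clustering $6$. For this clustered version of the Earth--Moon problem, the bound in \cite{HW} is $8$ colors.

With at most $\frac12\mad(G)$ colors, Corollary \ref{cor:exact} shows that deleting a forest is not enough. We complement Theorem \ref{thm:main} with a statement that also covers this range. It is an analogue of Lov\'asz's partition theorem \cite{Lovasz} for maximum average degree.

\begin{theorem}\label{thm:partition}
Let each color $i$ have a real weight $a_i>0$, and let each vertex $v$ of a graph $G$ have a finite list $L(v)$ of colors with $\sum_{i\in L(v)}a_i>\mad(G)$. Then the vertices can be colored from their lists so that each nonempty color class $V_i$ satisfies $\mad(G[V_i])<a_i$.
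\end{theorem}

The case of two colors and equal lists is a question of Hendrey, Norin, and Wood, for which Nadara and Smulewicz \cite{NS} settled the cases $a_1=1$ and $a_1=2$. The proof of Theorem \ref{thm:partition} is short and elementary, and it may have been noticed independently. The other results do not rely on it.

The proof of Theorem \ref{thm:main} has two steps. The first step extends the method behind Theorem \ref{thm:DZ} to fractional orientations. Its linear relations and its closing sum of squares are adapted from the proof of Deng and Zhu \cite{DZ}. The new ingredient is a sliding argument that establishes these relations at a generic real out-degree vector. This is what allows us to spread the spare out-degree evenly over the graph. The second step moves out-degree along a spanning tree until the tree is forced to break into small pieces.

The paper is organized as follows. In Section \ref{sec:round}, we prove the rounding theorem (Theorem \ref{thm:tree}). In Section \ref{sec:cut}, we prove a local version of Theorem \ref{thm:main}, deduce the corollaries, and discuss sharpness. In Section \ref{sec:fewer}, we prove Theorem \ref{thm:partition}. In Section \ref{sec:conc}, we pose two questions.

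\section{Rounding a fractional orientation}\label{sec:round}

In this section, we show that a fractional orientation can be made integral and Alon--Tarsi outside some spanning tree, without changing any out-degree.

We first fix some notation. Let $G=(V,E)$ be a graph with a fixed reference orientation. In this section, $e=uv$ means that $e$ is directed from $u$ to $v$. We write $\one_v\in\mathbb R^V$ for the unit vector at $v$. For $e=uv$, we write $m_e=\one_u-\one_v$, and we denote the entry of $m_e$ at a vertex $w$ by $m_{we}$. For $z\in\mathbb R^V$ and $U\subseteq V$, we let $z(U)=\sum_{v\in U}z_v$. A set $F\subseteq E$ is \emph{connected} if the spanning subgraph $(V,F)$ is connected. A \emph{circulation} on $F$ is a vector $\gamma\in\mathbb R^F$ with $\sum_{e\in F}\gamma_em_e=0$.

For $y\in\mathbb R^F$, we define
\[\out(y)=\sum_{e=uv\in F}\bigl(y_e\one_u+(1-y_e)\one_v\bigr).\]
A \emph{fractional orientation} of $F$ is a vector $y\in[0,1]^F$, and $\out(y)$ is its out-degree vector. We let $Z(F)$ be the polytope of all out-degree vectors of fractional orientations of $F$.

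For $F\subseteq E$ and $\alpha\in\mathbb Z^V$, we let $p(F,\alpha)$ be the coefficient of $\prod_v x_v^{\alpha_v}$ in
\[P_F=\prod_{uv\in E\setminus F}(x_u-x_v),\]
the graph polynomial of $G-F$. In particular, $p(F,\alpha)=0$ if $\alpha$ has a negative entry. Alon and Tarsi \cite{AT} showed that $p(F,\alpha)\ne0$ if and only if $G-F$ has an Alon--Tarsi orientation with out-degree vector $\alpha$.

We use two identities. If $e=uv\in F$, then $P_{F-e}=(x_u-x_v)P_F$, so
\begin{equation}\label{eq:restore}
p(F-e,\alpha)=p(F,\alpha-\one_u)-p(F,\alpha-\one_v).
\end{equation}
Furthermore, by comparing coefficients in $x_v\,\partial P_F/\partial x_v=\sum_{e\notin F}m_{ve}\,x_vP_{F+e}$, we obtain
\begin{equation}\label{eq:euler}
\alpha_v\,p(F,\alpha)=\sum_{e\in E\setminus F}m_{ve}\,p(F+e,\alpha-\one_v).
\end{equation}

\begin{theorem}\label{thm:tree}
Let $G=(V,E)$ be a connected graph, and let $s\in Z(E)$. Then there exist a spanning tree $T$ and a vector $\alpha\in\mathbb Z^V$ such that
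\[p(T,\alpha)\ne0\qquad\text{and}\qquad s-\alpha\in Z(T).\]
\end{theorem}

\begin{proof}
The vectors $s$ that satisfy the conclusion form a finite union of polytopes, which is a closed set. For each nonempty proper subset $U$ of $V$, some edge has exactly one end in $U$, so the affine function $y\mapsto\out(y)(U)$ is not constant on $[0,1]^E$. Hence, the vectors $s$ satisfying
\begin{equation}\label{eq:generic}
s(U)\notin\mathbb Z\qquad\text{for all }\emptyset\ne U\subsetneq V
\end{equation}
are dense in $Z(E)$, and we may assume that \eqref{eq:generic} holds.

We call a fractional orientation $y$ of a set $F\subseteq E$ \emph{admissible} if $s-\out(y)\in\mathbb Z^V$, and in this case we write
\[g_F(y)=p\bigl(F,\,s-\out(y)\bigr).\]
A set $F$ has an admissible fractional orientation if and only if it is connected. Indeed, if $y$ is admissible and $U$ is a component of $(V,F)$, then $\out(y)(U)$ is the number of edges of $F$ in $U$. Thus $s(U)$ is an integer, and $U=V$ by \eqref{eq:generic}. Conversely, if $F$ is connected, then every vector with coordinate sum $|F|$ equals $\out(y)$ for some $y\in\mathbb R^F$. We apply this to $s-(|E|-|F|)\one_v$ for an arbitrary vertex $v$, and we reduce the entries of $y$ modulo $1$.

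A \emph{flip} changes one entry of a fractional orientation from $1$ to $0$ or from $0$ to $1$. Flips preserve admissibility. Suppose that $y^1$ and $y^0$ are admissible on $F$, have the same restriction $y'$ to $F-e$, and have entries $1$ and $0$, respectively, at $e$. Then $y'$ is admissible, and \eqref{eq:restore} with $\alpha=s-\out(y')$ gives
\begin{equation}\label{eq:jump}
g_F(y^1)-g_F(y^0)=g_{F-e}(y').
\end{equation}
To \emph{slide} an admissible $y$ along a circulation $\gamma$ on $F$, we move $y$ with velocity $\gamma$ for one unit of time, and we flip an entry whenever it is about to leave $[0,1]$. Simultaneous flips are performed one after another. There are finitely many flips, and $\out(y)$ is constant between them. Therefore, $y$ stays admissible, and $g_F(y)$ changes only at flips.

Let $r$ be the least size of a set $F$ for which $g_F(y)\ne0$ for some admissible $y$. Such a set exists, since $s\in Z(E)$ and $p(E,0)=1$. Every such set is connected, so $r\ge|V|-1$. If $r=|V|-1$, then the theorem holds with $T=F$ and $\alpha=s-\out(y)$. We therefore assume that $r\ge|V|$ and derive a contradiction.

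\begin{claim}\label{cl:const}
If $F$ is connected and $|F|=r$, then $g_F(y)$ is the same for all admissible $y$.
\end{claim}

Let $y$ and $y^*$ be admissible. The vector $\sum_e(y^*_e-y_e)m_e=\out(y^*)-\out(y)$ is integral and has coordinate sum $0$. As $F$ is connected, this vector equals $\sum_ez_em_e$ for some $z\in\mathbb Z^F$. Then $y^*-y-z$ is a circulation. Sliding $y$ along it leads to a point of $[0,1]^F$ that is congruent to $y^*$ modulo $\mathbb Z^F$, and some further flips lead to $y^*$ itself. By \eqref{eq:jump} and the minimality of $r$, no flip changes the value of $g_F$. This proves Claim \ref{cl:const}.

\medskip
We write $a(F)$ for the common value in Claim \ref{cl:const}. For disconnected sets $F$ of size $r$, we let $a(F)=0$.

\begin{claim}\label{cl:div}
If $F$ is connected and $|F|=r-1$, then $\sum_{e\in E\setminus F}a(F+e)\,m_e=0$.
\end{claim}

Let $y$ be admissible on $F$, let $\alpha=s-\out(y)$, and let $v\in V$. By the minimality of $r$, the left-hand side of \eqref{eq:euler} is $0$. If $e\notin F$ is incident with $v$, then directing $e$ out of $v$ extends $y$ to an admissible fractional orientation of $F+e$, so $p(F+e,\alpha-\one_v)=a(F+e)$. Hence, \eqref{eq:euler} is the $v$-coordinate of the required identity. This proves Claim \ref{cl:div}.

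\begin{claim}\label{cl:cycle}
If $W$ is connected and $|W|=r+1$, then there is a linear function $\phi_W:\mathbb R^V\to\mathbb R$ such that $\phi_W(m_e)=a(W-e)$ for each $e\in W$.
\end{claim}

It is enough to show that $\sum_{e\in W}\gamma_e\,a(W-e)=0$ for every circulation $\gamma$ on $W$. By linearity, we may assume that $\gamma\in\{0,\pm1\}^W$ is the signed indicator vector of a cycle. We slide an admissible $y$ along $\gamma$, and at the end we flip any entry that differs from its initial value. This returns to $y$ and flips each edge $e$ of the cycle exactly once: from $1$ to $0$ at time $1-y_e$ if $\gamma_e=1$, and from $0$ to $1$ at time $y_e$ if $\gamma_e=-1$. By \eqref{eq:jump} and Claim \ref{cl:const}, the flip at $e$ changes $g_W$ by $-\gamma_e\,a(W-e)$. The total change is $0$, which proves Claim \ref{cl:cycle}.

\medskip
We finish with the sum-of-squares argument of Deng and Zhu \cite{DZ}, written here as a trace computation. Choose a set $F_0$ of size $r$ with $a(F_0)\ne0$, and let $J$ be the set of edges that lie on cycles of $F_0$. As $r\ge|V|$, the set $J$ is nonempty. Let $S$ be the span of $\{m_e:e\in J\}$, and let $R$ be the span of $\{m_e:e\in E\}$. Let $G/J$ be the multigraph with edge set $E\setminus J$ obtained by contracting each component of $(V,J)$, where loops are kept. Let $\mathcal B$ be the set of spanning trees of $G/J$, and note that $F_0\setminus J\in\mathcal B$.

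Consider $B\in\mathcal B$. The set $J\cup B$ is connected and has size $r$, and we write $a_B=a(J\cup B)$. The space $R$ is the direct sum of $S$ and the span of $\{m_e:e\in B\}$, and we let $\pi_B:R\to S$ be the corresponding projection. Each edge $e\in J$ lies on a cycle in $J$, so $(J\cup B)-e$ is connected. By Claims \ref{cl:div} and \ref{cl:cycle}, the identity
\[a_B\,z+\sum_{f\in E\setminus(J\cup B)}\phi_{J\cup B+f}(z)\,m_f=0\]
holds for $z=m_e$ whenever $e\in J$, and hence it holds for all $z\in S$. Applying $\pi_B$ gives an identity between linear maps from $S$ to $S$. Taking traces yields
\begin{equation}\label{eq:trace}
a_B\dim S+\sum_{f\in E\setminus(J\cup B)}\phi_{J\cup B+f}(\pi_Bm_f)=0.
\end{equation}

Let $\mathcal C$ be the family of all sets $C=B+f$ that occur in \eqref{eq:trace} for some $B\in\mathcal B$. Each $C\in\mathcal C$ contains exactly one cycle of $G/J$, which may be a loop. We fix a signed indicator vector $\sigma^C\in\{0,\pm1\}^C$ of this cycle. Then $\sum_{h\in C}\sigma^C_hm_h\in S$, and $C-h\in\mathcal B$ if and only if $\sigma^C_h\ne0$. We define
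\[b_C=\sum_{h\in C:\ \sigma^C_h\ne0}\sigma_h^C\,a_{C-h}.\]
If $C=B+f$, then $\pi_Bm_f=\sigma^C_f\sum_{h\in C}\sigma^C_hm_h$, so the term of \eqref{eq:trace} indexed by $f$ equals $\sigma^C_fb_C$. We multiply \eqref{eq:trace} by $a_B$, sum over all $B\in\mathcal B$, and group the terms according to $C$. This gives
\[(\dim S)\sum_{B\in\mathcal B}a_B^2+\sum_{C\in\mathcal C}b_C^2=0.\]
Since $\dim S\ge1$ and $a_{F_0\setminus J}\ne0$, this is a contradiction.
\end{proof}

\section{A step toward Question \ref{q:matching}}\label{sec:cut}

In this section, we cut the tree given by Theorem \ref{thm:tree} into small pieces. We prove the following local version of Theorem \ref{thm:main}. It states that the total spare out-degree in each deleted tree is at most the size of a single list.

\begin{theorem}\label{thm:local}
Let $G=(V,E)$ be a graph, let $s\in Z(E)$, and let $\ell:V\to\mathbb N$ satisfy $\ell(v)>s_v$ for each $v\in V$. Then there is a forest $F$ such that $G-F$ is $\ell$-AT, and such that the vertex set $U$ of each component of $(V,F)$ satisfies
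\[\sum_{v\in U}\bigl(\ell(v)-s_v\bigr)\le\max_{v\in U}\ell(v).\]
\end{theorem}

\begin{proof}
We may treat the components of $G$ separately, so we assume that $G$ is connected. Let $T$ and $\alpha^0$ be the tree and the vector given by Theorem \ref{thm:tree}, and root $T$ at an arbitrary vertex.

For $F\subseteq T$, a \emph{subtree of $F$} is a nonempty vertex set that induces a connected subgraph of $(V,F)$. The \emph{top} of a subtree is its vertex closest to the root of $T$. We write $F_v$ for the largest subtree of $F$ with top $v$. We say that a subtree $U$ with top $v$ is \emph{large} if
\[\sum_{w\in U}\bigl(\ell(w)-s_w\bigr)>\ell(v).\]
Every term of this sum is positive. Hence, if $F$ has a large subtree with top $v$, then $F_v$ is large.

We call a pair $(F,\alpha)$ with $F\subseteq T$ and $\alpha\in\mathbb Z^V$ \emph{valid} if
\begin{enumerate}
\item[(a)] $p(F,\alpha)\ne0$,
\item[(b)] $\alpha_v\le\ell(v)-1$ for each $v\in V$, and
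\item[(c)] $\alpha(U)+|U|-1\le s(U)$ for each large subtree $U$ of $F$.
\end{enumerate}
The vector $s-\alpha^0$ is the out-degree vector of a fractional orientation of $T$. Therefore, $s(U)-\alpha^0(U)\ge|U|-1$ for every subtree $U$ of $T$, and in particular $\alpha^0_v\le s_v<\ell(v)$ for each $v$. Thus, $(T,\alpha^0)$ is valid. There are finitely many valid pairs. We choose one, say $(F,\alpha)$, for which $|F|$ is minimum and, subject to this, $\sum_v\alpha_v\,\mathrm{depth}(v)$ is maximum, where depth is measured in $T$.

We claim that if $w$ is joined to its parent $u$ by an edge $e\in F$, and if $F_w$ is not large, then $\alpha_w=\ell(w)-1$. Suppose instead that $\alpha_w\le\ell(w)-2$. By \eqref{eq:restore},
\[p(F-e,\alpha+\one_w)=\pm\bigl(p(F,\alpha)-p(F,\alpha+\one_w-\one_u)\bigr).\]
As $p(F,\alpha)\ne0$, at least one of the pairs
\[(F-e,\ \alpha+\one_w)\qquad\text{and}\qquad(F,\ \alpha+\one_w-\one_u)\]
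satisfies (a). Both pairs satisfy (b). In both pairs, the left-hand side of (c) has increased only for subtrees that contain $w$ but not $u$. These subtrees have top $w$, so they are not large, and both pairs satisfy (c). Hence, one of the two pairs is valid. The first has fewer edges than $(F,\alpha)$, and the second has the same edges and a greater value of $\sum_v\alpha_v\,\mathrm{depth}(v)$. This contradiction proves the claim.

Now, suppose that $F_v$ is large for some vertex $v$, and choose such a vertex $v$ of maximum depth. The claim applies to every $w\in F_v\setminus\{v\}$. Since $\alpha_v\ge0$ by (a), it follows that
\[\alpha(F_v)+|F_v|-1\ \ge\sum_{w\in F_v\setminus\{v\}}\ell(w)\ >\ s(F_v),\]
where the last inequality restates that $F_v$ is large. This contradicts (c).

Therefore, no component of $(V,F)$ is large, which gives the required inequality. By (a) and (b), the graph $G-F$ is $\ell$-AT.
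\end{proof}

For example, let $D$ be any orientation of $G$, and take $s=\deg^+_D$ and $\ell=\deg_D^++1$. Theorem \ref{thm:local} shows that the parity condition in the theorem of Alon and Tarsi can be dropped, at the cost of deleting disjoint trees on at most $\max_v\deg_D^+(v)+1$ vertices each.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=\mad(G)$. Hakimi \cite{Hakimi} proved that for each integer $d$, a multigraph of maximum average degree at most $2d$ has an orientation with all out-degrees at most $d$. We apply this after replacing each edge of $G$ by $q$ parallel edges, where $q\ge1$ is chosen so that $qm/2$ is an integer. Averaging over the copies of each edge gives a vector $s\in Z(E)$ with $s_v\le m/2<k$ for each $v$. By Theorem \ref{thm:local} with $\ell\equiv k$, there is a forest $F$ such that $\AT(G-F)\le k$ and each component $U$ satisfies $|U|(k-m/2)\le k$. Since $k-m/2>k/(c+1)$, we have $|U|<c+1$.
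\end{proof}

Corollary \ref{cor:degree} follows from Theorem \ref{thm:main}, as $\mad(G)\le\Delta$. We prove the other two corollaries together.

\begin{proof}[Proof of Corollaries \ref{cor:exact} and \ref{cor:clustered}]
Let $k=\lfloor\frac12m\rfloor+1$ and $c=\lfloor\frac{2k}{2k-m}\rfloor$. Then $\frac{2k}{2k-m}<c+1$, which is equivalent to $m<\frac{2c}{c+1}k$. Hence, Theorem \ref{thm:main} applies to every graph $G$ with $\mad(G)\le m$, and it gives both upper bounds.

For the lower bound in Corollary \ref{cor:exact}, let $H$ be a subgraph of $G$ with $n$ vertices and average degree $m=\mad(G)$. For each forest $F$, the graph $H-F$ has more than $(\frac12m-1)n$ edges. Thus, every orientation of $G-F$ has an out-degree greater than $\frac12m-1$, and so $\AT(G-F)>\frac12m$.

The lower bound in Corollary \ref{cor:clustered} comes from a standard construction (see \cite{Wood}). Given $t\ge1$, let $G_0=K_1$, and let $G_j$ consist of $t$ disjoint copies of $G_{j-1}$ and a vertex adjacent to all other vertices. The graph $G_j$ is $j$-degenerate, so $\mad(G_j)\le2j$. In a coloring of $G_j$ with clustering $t$, some copy of $G_{j-1}$ avoids the color of the added vertex. By induction, such a coloring uses at least $j+1$ colors. We take $j=\lfloor\frac12m\rfloor$.
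\end{proof}

Finally, we show that the bound on the components in Theorem \ref{thm:main} is close to best possible. Let $c\ge k\ge2$, and let $G=K_{k,b}$ with $b=k(c-1)+1$. As $b<kc$, we have
\[\mad(G)=\frac{2kb}{k+b}<\frac{2c}{c+1}\,k.\]
If $\AT(G-F)\le k$, then $G-F$ has at most $(k-1)(k+b)$ edges, and hence
\[|F|\ge kb-(k-1)(k+b)=k(c-k)+1.\]
Thus, one of the $k$ vertices in the first part is incident with at least $c-k+1$ edges of $F$, and $F$ has a component with at least $c-k+2$ vertices. For $k=2$, this matches Theorem \ref{thm:main} exactly.

\section{Colorings with fewer colors}\label{sec:fewer}

In this section, we prove Theorem \ref{thm:partition}. Lov\'asz's argument \cite{Lovasz} minimizes a weighted count of the monochromatic edges. In order to use it with maximum average degree, we need a fractional orientation that comes from vertex weights. The following lemma is a form of Zermelo's theorem on paired comparisons \cite{Zermelo}, and we include a proof.

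\begin{lemma}\label{lem:weights}
If $\rho>\frac12\mad(G)$, then there are positive numbers $q_v$ such that each vertex $v$ satisfies
\[\sum_{u\in N(v)}\frac{q_u}{q_u+q_v}\le\rho.\]
\end{lemma}

\begin{proof}
For $z\in[0,\infty)^V$, we define
\[\Psi(z)=\rho\sum_{v\in V}z_v+\sum_{uv\in E}\log\bigl(e^{-z_u}+e^{-z_v}\bigr).\]
Writing $U_t=\{v:z_v>t\}$, we have
\[\Psi(z)\ge\rho\sum_vz_v-\sum_{uv\in E}\min\{z_u,z_v\}=\int_0^\infty\bigl(\rho|U_t|-|E(G[U_t])|\bigr)\,dt\ge\bigl(\rho-\tfrac12\mad(G)\bigr)\sum_vz_v.\]
Hence, $\Psi$ attains a minimum on $[0,\infty)^V$. At this minimum, $\partial\Psi/\partial z_v\ge0$ for each $v$. With $q_v=e^{z_v}$, this is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Choose $\rho$ so that $\mad(G)<2\rho<\sum_{i\in L(v)}a_i$ for each $v$, and let $q$ be given by Lemma \ref{lem:weights}. Among all colorings from the lists, choose one that minimizes
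\[\sum_i\frac1{a_i}\sum_{uv\in E(G[V_i])}\frac{q_uq_v}{q_u+q_v}.\]
For a vertex $v$ and a color $j$, let $\lambda_j(v)=\sum_{u\in N(v)\cap V_j}\frac{q_u}{q_u+q_v}$. If $v\in V_i$, then recoloring $v$ with $j\in L(v)$ changes the minimized quantity by $q_v\bigl(\lambda_j(v)/a_j-\lambda_i(v)/a_i\bigr)$. This change is nonnegative for each $j\in L(v)$, so
\[\frac{\lambda_i(v)}{a_i}\le\frac{\sum_{j\in L(v)}\lambda_j(v)}{\sum_{j\in L(v)}a_j}\le\frac{\rho}{\sum_{j\in L(v)}a_j}<\frac12.\]
Now, let $U$ be a nonempty subset of $V_i$. Each edge of $G[U]$ contributes exactly $1$ to $\sum_{v\in U}\lambda_i(v)$. Therefore, $|E(G[U])|<\frac12a_i|U|$, as required.
\end{proof}

A graph with maximum average degree less than $\frac{2c}{c+1}$ has no connected subgraph on $c+1$ vertices. Thus, taking $a_i=\frac{2c}{c+1}$ for all $i$ gives a second proof of the upper bound in Corollary \ref{cor:clustered}. In this proof the monochromatic edges depend on the lists, so it does not yield Theorem \ref{thm:main}.

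\section{Conclusion}\label{sec:conc}

Corollary \ref{cor:exact} determines how far the Alon--Tarsi number can be lowered by deleting a forest. What remains of Question \ref{q:matching} concerns the size of the deleted trees. The complete bipartite graphs in Section \ref{sec:cut} force large trees only when $\frac12\mad(G)$ exceeds $k-1$. We know of no example that requires more than a matching when an orientation with out-degrees less than $k$ exists.

\begin{question}\label{q:orientation}
Given an orientation $D$ of a graph $G$, is there always a matching $M$ such that $G-M$ is $(\deg_D^++1)$-AT?
\end{question}

An affirmative answer would settle Question \ref{q:matching} with $C=\frac32$. It would also imply the theorem of Grytczuk and Zhu \cite{GZ}, since planar graphs have orientations with maximum out-degree at most $3$. Theorem \ref{thm:local} gives the statement of Question \ref{q:orientation} with trees on at most $\max_v\deg_D^+(v)+1$ vertices in place of single edges. A natural intermediate goal is to remove the dependence on the degrees.

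\begin{question}
Is there a constant $C$ such that every graph $G$ contains a forest $F$, with at most $C$ vertices in each component, for which $\AT(G-F)\le\frac12\mad(G)+C$?
\end{question}

By Theorem \ref{thm:main}, both occurrences of $C$ can be replaced by $O\bigl(\sqrt{\mad(G)}+1\bigr)$.

\end{document}
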